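\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,mathrsfs}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbb{I}[#1]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\REG}{\mathsf{REG}}
\newcommand{\U}{\mathscr{U}^\star_m}
\newcommand{\supp}{\operatorname{supp}}
\allowdisplaybreaks

\title{The Minimax Regret of Safe Bidding in Uniform Price Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a value-maximizing buyer who demands up to $M$ units in each of $T$ uniform price auctions, submits at most $m$ bid-quantity pairs, and must meet a return-on-investment constraint in every round. Golrezaei and Sahoo showed that the best \emph{safe} strategy can be learned with regret $\widetilde O(M\sqrt{mT})$ under full information and $\widetilde O(M^2m^{3/2}\sqrt T)$ under bandit feedback. For $m=1$ they proved a lower bound of $\Omega(M\sqrt T)$.

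We determine the optimal dependence on $m$ and $M$. Under full information we find the minimax regret up to absolute constants for all $m$, $M$ and $T$. For $m\le M/2$ and $T\ge m$ it is $\Theta(M\sqrt{T/m})$, so it \emph{decreases} with the number of pairs and carries no logarithmic factor. Under bandit feedback, for $m\le M/2$ and $T$ above a polynomial threshold, it is $\Theta(M^{3/2}\sqrt T)$, independently of $m$. For general $m$ the bandit rate is $(M-m)^{3/2}\sqrt T$ up to a factor of order $\sqrt{\log(eM/(M-m))}$. All our algorithms run in polynomial time.
\end{abstract}

\section{Introduction}

A uniform price auction gives $K$ identical units to the $K$ highest bids and charges the lowest accepted bid for each unit. Emission permits, government debt and electricity are sold repeatedly in this way. A buyer in these markets usually describes a demand for many units with a handful of bid-quantity pairs.

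\citet{GS25} study such a buyer, who maximizes value subject to a return-on-investment (RoI) constraint in each round. They call a strategy safe if no competing bids can make it violate the constraint. They characterize the safe strategies and show how to learn the best one with at most $m$ pairs.

Their upper and lower regret bounds agree in the horizon $T$, but not in $m$ or in the demand $M$. Both upper bounds grow with $m$, although a buyer with $m=M$ has nothing to learn. We ask for the true minimax regret.

\subsection{Our Contributions}

Throughout, $d=M-m\ge1$. The table compares the bounds when $m\le M/2$, which includes the practical case $m\ll M$.

\begin{center}
\small
\begin{tabular}{lccc}
\toprule
& Previous upper bound & Previous lower bound & This paper\\
\midrule
Full information & $O(M\sqrt{mT\log M})$ & $\Omega(M\sqrt T)$, $m=1$ & $\Theta(M\sqrt{T/m})$, $T\ge m$\\
Bandit & $O(M^2\sqrt{m^3T\log M})$ & $\Omega(M\sqrt T)$, $m=1$ & $\Theta(M^{3/2}\sqrt T)$, $T\ge m^4d^9$\\
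\bottomrule
\end{tabular}
\end{center}

\textbf{Structure of Safe Strategies (Section~\ref{sec:structure}).}
A safe strategy is a set of at most $m$ points of $[M]$, and its value is the weight of the intervals that it hits in a nested family. This objective has a concave relaxation that can be rounded without loss.

\textbf{Full Information (Section~\ref{sec:full}).}
For all $1\le m<M$ and $T\ge1$, the minimax regret is
\[
\Theta\left(\min\left\{\frac{dT}{m},\; d\sqrt{\frac Tm\log\frac{eM}{d}}\right\}\right)
\]
(Theorem~\ref{thm:full}). For $m\le M/2$ this improves the previous upper bound by a factor of order $m\sqrt{\log M}$. It also shows that the $\Omega(M\sqrt T)$ lower bound does not extend to growing $m$.

\textbf{Bandit Feedback (Section~\ref{sec:bandit}).}
We achieve regret $O(d^{3/2}\sqrt{T\log(eM/d)})$ for all $m,M,T$, using only the buyer's allocation (Theorem~\ref{thm:bandit}). We prove a lower bound of $\Omega(d^{3/2}\sqrt T)$ for $T\ge m^4d^9$, which holds even when the payment is observed (Theorem~\ref{thm:banditLB}). The two bounds match whenever $m/M$ is bounded away from $1$. We do not settle the remaining logarithmic factor as $m/M\to1$, nor the bandit rate for shorter horizons.

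\subsection{Managerial Insights}

The results have two implications for worst-case performance when $m\le M/2$.
\begin{enumerate}
\item If competing bids are published, a richer bidding format is easier to learn. Additional pairs raise the benchmark and also lower the regret against it.
\item If a buyer sees only its own outcome, additional pairs do not reduce the order of the long-run regret. Publishing the bids reduces it by a factor of order $\sqrt{mM}$.
\end{enumerate}

\subsection{Related Work}

\textbf{Learning in Multi-unit Auctions.}
The closest work is \citet{GS25}. We use their model, and the previous bounds in the table are their Theorems~4.3--4.5. We know of no later bounds specific to this problem. Quasilinear buyers in uniform price auctions are studied by \citet{BDGH23}, \citet{PBRPW24} and \citet{PP25}. \citet{GG23} and \citet{GS26} treat pay-as-bid auctions. They decompose the reward across units, as we do in Section~\ref{sec:bandit}.

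\textbf{Combinatorial Online Learning.}
\citet{GS25} run exponential weights on the paths of a graph, following \citet{TW03}. On that graph, the bandit algorithm of \citet{MFJRF25} would give $\widetilde O(mM^2\sqrt T)$. Once strategies are encoded by (unit, bid) pairs, a bound of $O(M^{3/2}\sqrt T)$ follows from the semi-bandit method of \citet{ABL14}. Theorem~\ref{thm:bandit} builds on that method and adds an estimator that replaces $M$ by $d$. The lower bound in Theorem~\ref{thm:banditLB} perturbs a family of equally good bids, in the manner of \citet{KL03} for posted prices. The new difficulties there are the other $m-1$ pairs and the information carried by the payment.

\textbf{Rounding and Chaining.}
Our rounding is the systematic sampling of \citet{Madow49}. It has been used for lossless rounding on the line by \citet{DEHLS17} and \citet{FKKLSZ19}. Lemma~\ref{lem:cell} uses hierarchical exponential weights \citep{CGGG17}, together with the idea of \citet{HZFOW20} that an endpoint of an interval is a good expert for one-sided Lipschitz rewards. We need a version with no logarithmic loss and with a per-round discount on the comparator, which we prove directly.

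\section{Model}\label{sec:model}

\textbf{Preliminaries.}
The buyer has marginal values $1\ge v_1\ge\dots\ge v_M>0$, with $M\le K$. Put $W_q=v_1+\dots+v_q$ and $w_q=W_q/q$, so that $w$ is nonincreasing. The RoI constraint is normalized to say that value is at least payment. Logarithms are natural unless a base is shown, and $z_+=\max\{z,0\}$.

\textbf{Safe Strategies.}
By \citet[Theorems 3.1 and 3.2]{GS25}, the undominated safe strategies with at most $m$ pairs have the following form. Choose $0=Q_0<Q_1<\dots<Q_j\le M$ with $1\le j\le m$, and bid $w_{Q_\ell}$ for each of the units $Q_{\ell-1}+1,\dots,Q_\ell$. We identify this strategy with the set $S=\{Q_1,\dots,Q_j\}$ and write $\U$ for the class of these sets. Let
\[
b_S(k)=\min\{q\in S\cup\{M+1\}:q\ge k\}.
\]
The bid for unit $k$ is $w_{b_S(k)}$, and there is no bid if $b_S(k)=M+1$.

\textbf{Allocation and Payment.}
Let $\beta^{(1)}\le\dots\le\beta^{(K)}$ be the $K$ highest competing bids, and let $\beta^{(K+1)}=\infty$. Ties favor the buyer, so its $k$th bid wins exactly when it is at least $\beta^{(k)}$. If the buyer wins $n=n(S)$ units, its value is $V(S)=W_n$. If $n\ge1$, the price per unit is
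\begin{equation}\label{eq:price}
\min\{w_{b_S(n)},\,\beta^{(n+1)}\}.
\end{equation}

\textbf{Objective and Performance Metric.}
An oblivious adversary fixes the competing bids for $T$ rounds. As in \citet{GS25}, the buyer submits some $S_t\in\U$ in round $t$. It then observes all bids (full information), or only its own allocation and payment (bandit feedback). Its regret is
\[
\REG=\max_{S\in\U}\sum_{t=1}^TV_t(S)-\sum_{t=1}^T\E[V_t(S_t)].
\]
We write $\REG^{\rm full}(m,M,T)$ and $\REG^{\rm bandit}(m,M,T)$ for the minimax regret, with the supremum taken over valuations. The buyer knows $v$ and $T$. Both quantities vanish when $m=M$.

Each of our algorithms solves one scalar equation or one concave program of polynomial size per round. As is customary, we treat these solutions as exact.

\section{The Structure of Safe Strategies}\label{sec:structure}

Fix one round. Let $\rho(k)=\max\{q\in[M]:w_q\ge\beta^{(k)}\}$, with $\max\emptyset=0$. This function is nonincreasing in $k$. Define
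\[
I_k=\{k,\dots,\rho(k)\},\qquad r=\max\{k\in[M]:\rho(k)\ge k\}.
\]

\begin{lemma}\label{lem:int}
We have $I_1\supseteq\dots\supseteq I_r\ni r$ if $r\ge1$, and $I_k=\emptyset$ for $k>r$. Unit $k$ is won if and only if $S\cap I_k\ne\emptyset$. In particular $n(S)\le r$, and for $q\in S$ we have $q\le n(S)$ if and only if $q\le r$.
\end{lemma}
\begin{proof}
The nesting follows from the monotonicity of $\rho$. Unit $k$ is won exactly when $b_S(k)\le\rho(k)$, that is, when $S$ meets $I_k$. Finally, $q\in I_q$ exactly when $q\le r$.
\end{proof}

Adding a point to $S$ never lowers $V(S)$. We therefore fix a hindsight-optimal set $S^\star$ with exactly $m$ points.

For $x\in\mathbb R_{\ge0}^M$ with $\sum_qx_q=m$, write $x(I)=\sum_{q\in I}x_q$ and
\[
F(x)=\sum_{k=1}^Mv_k\min\{1,x(I_k)\}.
\]
To \emph{round} $x$, let $X_q=x_1+\dots+x_q$ and draw $U$ uniformly from $[0,1)$. Output the set of $q$ for which $[X_{q-1},X_q)$ meets $U+\mathbb Z$. Let $L=M/m$, and let $\bar x$ be the vector with all entries $1/L$.

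\begin{lemma}\label{lem:round}
The rounded set $S$ belongs to $\U$, and $\E V(S)=F(x)$. Rounding $\bar x$ in every round gives $\REG\le dT/m$.
\end{lemma}
\begin{proof}
The interval $[0,m)$ contains exactly $m$ points of $U+\mathbb Z$. A subinterval of length $x(I_k)$ contains one of them with probability $\min\{1,x(I_k)\}$. This proves the first claim. Since $|I_k|\ge r-k+1$ for $k\le r$,
\[
W_r-F(\bar x)\le\sum_{j\ge1}(1-j/L)_+\le L(1-1/L)=d/m.
\]
No strategy earns more than $W_r$.
\end{proof}

Call $k\le r$ \emph{active} at $x$ if $x(I_k)<1$, and let $\mathcal A$ be the set of active units. Define
\[
g(q)=\sum_{k\in\mathcal A}v_k\ind{q\in I_k},\qquad G=\sum_{k\in\mathcal A}v_k,\qquad g(0)=0.
\]
We call a function $h$ on an integer interval \emph{slowly rising} if $h(q')-h(q)\le q'-q$ whenever $q\le q'$. This property is preserved by $h\mapsto\min\{h,c\}$ and by $h\mapsto(h-c)_+$.

\begin{lemma}\label{lem:lin}
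\begin{itemize}
\item[(a)] For every $S\in\U$, $V(S)-F(x)\le\max_{q\in S}g(q)-\ip gx$.
\item[(b)] The function $g$ is slowly rising, $0\le g\le G\le|\supp g|$, and $x(\supp g)<1$.
\item[(c)] For every $\mathcal B\subseteq[r]$, $\sum_{k\in\mathcal B}v_k|I_k|\ge\frac12(\sum_{k\in\mathcal B}v_k)^2$. In particular $\sum_qg(q)\ge G^2/2$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) An inactive unit contributes at least as much to $F(x)$ as to $V(S)$. The active units contribute $\ip gx$ to $F(x)$. By nesting, they contribute $\max_{q\in S}g(q)$ to $V(S)$.

(b) If $q\le q'$ and $I_k$ contains $q'$ but not $q$, then $q<k\le q'$. Hence $g$ is slowly rising. The support of $g$ is the largest active interval, and it contains $\mathcal A$.

(c) Use $|I_k|\ge r-k+1\ge\sum_{k'\in\mathcal B,\,k'\ge k}v_{k'}$.
\end{proof}

\section{Learning with Full Information}\label{sec:full}

\begin{theorem}\label{thm:full}
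For all $1\le m<M$ and $T\ge1$, with absolute implied constants,
\[
\REG^{\rm full}(m,M,T)=\Theta\left(\min\left\{\frac{dT}m,\;d\sqrt{\frac Tm\log\frac{eM}d}\right\}\right).
\]
The upper bound is attained in $\operatorname{poly}(M)$ time per round.
\end{theorem}

The upper bound rests on two propositions. We prove the first in this section. The second is proved in Appendix~\ref{app:dense}, and the lower bound in Appendix~\ref{app:fullLB}.

\begin{proposition}\label{prop:sparse}
If $T\ge4m$, Algorithm~1 below has $\REG\le565\,M\sqrt{T/m}$.
\end{proposition}

\begin{proposition}\label{prop:dense}
If $m\ge3M/4$ and $T\ge4M\log(eM/d)$, there is a polynomial-time algorithm with $\REG\le17\,d\sqrt{(T/M)\log(eM/d)}$.
\end{proposition}

Use Proposition~\ref{prop:sparse} when $m<3M/4$, in which case $M\le4d$, and Proposition~\ref{prop:dense} otherwise. If the relevant condition on $T$ fails, then $dT/m$ is at most three times the second term in Theorem~\ref{thm:full}. The bound $dT/m$ is always available by Lemma~\ref{lem:round}. This gives the upper bound in the theorem.

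\subsection{Placing One Point in an Interval}

The next lemma removes the logarithmic cost of locating a point precisely. The comparator is discounted by $\kappa$ in each round, but its reward never drops below zero. This will let us pay the discount once per round, and not once per pair.

\begin{lemma}\label{lem:cell}
Let $J$ be an interval of $n$ integers, and let $R,\kappa>0$. There is a deterministic polynomial-time rule with the following property. For slowly rising functions $h_t:J\to[0,R]$, it chooses a distribution $\pi_t$ on $J$ from $h_1,\dots,h_{t-1}$, and for every $b\in J$,
\[
\sum_{t=1}^T(h_t(b)-\kappa)_+\le\sum_{t=1}^T\ip{h_t}{\pi_t}+\frac{100Rn}\kappa .
\]
The last term can be omitted if $n=1$.
\end{lemma}
\begin{proof}
We use induction on $n$. Let $q_0=\min J$. If $n-1\le\kappa$, always play $q_0$. This suffices because $(h_t(b)-\kappa)_+\le h_t(q_0)$.

Otherwise split $J$ into intervals $J_1,J_2$, each of size at most $2n/3$. On each of them run the rule with the functions $h'_t=(h_t-\kappa/4)_+$ and the parameter $3\kappa/4$. Let $\pi^j_t$ be the outputs, and put $a^j_t=\ip{h'_t}{\pi^j_t}$. If $b\in J_i$, induction gives
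\begin{equation}\label{eq:cell1}
\sum_t(h_t(b)-\kappa)_+\le\sum_ta^i_t+\frac89\cdot\frac{100Rn}\kappa .
\end{equation}
Let $\theta=\kappa/(16n)<1/16$, let $p^j_t\propto\exp(\frac\theta R\sum_{\tau<t}a^j_\tau)$, and put $\bar\pi_t=p^1_t\pi^1_t+p^2_t\pi^2_t$. The rule plays
\[
\pi_t=(1-\theta)\bar\pi_t+\theta\,\delta_{q_0}.
\]

Put $c_t=h'_t(q_0)$. The weights $p_t$ are unchanged if each $a^j_t$ is replaced by $a^j_t-c_t\in[-R,R]$. The usual exponential-weights argument, with $e^z\le1+z+z^2$ for $z\le1$, therefore yields
\begin{equation}\label{eq:cell2}
\sum_ta^i_t\le\frac{R\log2}\theta+\sum_t\sum_jp^j_t\Big[a^j_t+\frac\theta R(a^j_t-c_t)^2\Big].
\end{equation}
Since $h'_t$ is slowly rising and $c_t\ge0$,
\[
\frac{(a^j_t-c_t)^2}R\le(c_t-a^j_t)+2(a^j_t-c_t)_+\le(c_t-a^j_t)+2n\,\pi^j_t(h'_t>0).
\]
So the $t$th term in \eqref{eq:cell2} is at most
\[
\ip{h'_t}{\pi_t}+\frac\kappa8\,\bar\pi_t(h'_t>0)\le\ip{h'_t}{\pi_t}+\frac\kappa4\,\pi_t(h'_t>0)\le\ip{h_t}{\pi_t}.
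\]
Finally, $R\log2/\theta=16(\log2)Rn/\kappa\le\frac19\cdot100Rn/\kappa$. Combining this with \eqref{eq:cell1} completes the induction. The recursion tree has $O(n)$ nodes.
\end{proof}

\subsection{The Algorithm}

Set
\[
\alpha=\sqrt{m/T}\le\tfrac12,\qquad\kappa=\alpha L,\qquad\eta=\frac{\alpha}{32L}.
\]
For each $i=0,\dots,\lceil\log_2m\rceil$, partition $[M]$ into at most $2^im$ intervals of size at most $\lceil2^{-i}L\rceil$. An \emph{expert} is a pair $\nu=(i,J)$, where $J$ is an interval of the $i$th partition. We write $i(\nu)=i$. The expert runs the rule of Lemma~\ref{lem:cell} on $J$, with range $R_\nu=2^{i+1}L$ and discount $\kappa$.

Experts of level $i$ will track the points of $S^\star$ that follow a gap of about $2^iL$ units. Such points carry large rewards, so they are given short intervals. There are few of them, so they can be given a small prior weight.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
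\textbf{Algorithm 1 (Full Information).} In round $t$:
\begin{enumerate}
\item \textsf{WEIGH.} Let $u_{t,\nu}=\eta\sum_{\tau<t}a_{\tau,\nu}-i(\nu)\log4$. Put $y_{t,\nu}=1/(e^{\zeta_t-u_{t,\nu}}-1)$, where $\zeta_t>\max_\nu u_{t,\nu}$ is chosen so that $\sum_\nu y_{t,\nu}=m$.
\item \textsf{BID.} Let $\pi_{t,\nu}$ be the distribution proposed by expert $\nu$. Put $\tilde x_t=\sum_\nu y_{t,\nu}\pi_{t,\nu}$ and $x_t=(1-\alpha)\tilde x_t+\alpha\bar x$. Submit the rounding of $x_t$.
\item \textsf{UPDATE.} Observe the bids and compute $g_t$ and $G_t$ at $x_t$. Give expert $\nu$ the function $h_{t,\nu}=\min\{g_t,R_\nu\}$ on its interval, and set $a_{t,\nu}=\ip{h_{t,\nu}}{\pi_{t,\nu}}$.
\end{enumerate}}}

\subsection{Proof of Proposition~\ref{prop:sparse}}

\textbf{Step 1. The Effect of Mixing.}
Every entry of $x_t$ is at least $\alpha/L$, and $\tilde x_t\le2x_t$. Lemma~\ref{lem:lin}(b) therefore gives
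\begin{equation}\label{eq:size}
G_t\le L/\alpha,\qquad\ip{a_t}{y_t}\le\ip{g_t}{\tilde x_t}\le2G_t .
\end{equation}
Together with Lemma~\ref{lem:lin}(c), this gives
\begin{equation}\label{eq:mix}
\ip{g_t}{x_t}\ge\ip{g_t}{\tilde x_t}-2\alpha G_t+\frac{\alpha G_t^2}{2L}.
\end{equation}
The quadratic gain in \eqref{eq:mix} will pay for the second-order term in Step~3.

\textbf{Step 2. Assigning Experts to $S^\star$.}
Write $S^\star=\{Q_1<\dots<Q_m\}$ and $q_\ell=Q_\ell-Q_{\ell-1}$, with $Q_0=0$. Let $i_\ell$ be the least $i\ge0$ with $q_\ell\le2^iL$. Let $\nu_\ell$ be the expert of level $i_\ell$ whose interval contains $Q_\ell$; these experts need not be distinct. Since $i\le2^{i-1}$ for $i\ge1$, we have $i_\ell\le q_\ell/L$. Hence
\begin{equation}\label{eq:levels}
\sum_\ell i_\ell\le m.
\end{equation}
The function $\tilde g_t=(g_t-\kappa)_+$ is slowly rising and vanishes at $0$. Also $R_{\nu_\ell}-\kappa\ge q_\ell$. Therefore
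\begin{align*}
\max_\ell g_t(Q_\ell)-\kappa&\le\sum_\ell\big(\tilde g_t(Q_\ell)-\tilde g_t(Q_{\ell-1})\big)_+\\
&\le\sum_\ell\min\{\tilde g_t(Q_\ell),q_\ell\}\le\sum_\ell\big(h_{t,\nu_\ell}(Q_\ell)-\kappa\big)_+ .
\end{align*}
An interval of level $i$ with at least two points has size at most $2^{1-i}L$. So the error term in Lemma~\ref{lem:cell} is at most $400L^2/\kappa=400L/\alpha$ for every expert. Summing over rounds,
\begin{equation}\label{eq:assign}
\sum_t\max_{q\in S^\star}g_t(q)\le\alpha LT+\frac{400mL}\alpha+\sum_\ell\sum_ta_{t,\nu_\ell}.
\end{equation}

\textbf{Step 3. Competing with the Assigned Experts.}
We use the potential of the Bose--Einstein entropy,
\[
\Phi(u)=\min_{\zeta>\max_\nu u_\nu}\Big\{m\zeta-\sum_\nu\log(1-e^{u_\nu-\zeta})\Big\}.
\]
At $u=u_t$ the minimizer is $\zeta_t$. Clearly $\Phi(u)\ge m\max_\nu u_\nu\ge\sum_\ell u_{\nu_\ell}$. By \eqref{eq:levels},
\[
\Phi(u_{T+1})\ge\eta\sum_\ell\sum_ta_{t,\nu_\ell}-m\log4 .
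\]
Take $\zeta=\log2$ and use $-\log(1-z)\le2z$ on $[0,\frac12]$. This gives
\[
\Phi(u_1)\le m\log2+\sum_{i\ge0}2^im\,4^{-i}=m(\log2+2).
\]

To bound the increments, put $s_\nu=y_{t,\nu}(e^{\eta a_{t,\nu}}-1)$ and $s=\sum_\nu s_\nu$. By \eqref{eq:size}, $\eta a_{t,\nu}\le\eta G_t\le1/32$. Hence
\[
s\le(1+\eta G_t)\,\eta\ip{g_t}{\tilde x_t}\le\tfrac{33}{16}\eta G_t<\tfrac12 .
\]
Each $s_\nu$ is less than $1$, so $\zeta_t$ remains admissible in the definition of $\Phi(u_{t+1})$. Thus
\[
\Phi(u_{t+1})-\Phi(u_t)\le-\sum_\nu\log(1-s_\nu)\le s+s^2\le\eta\ip{g_t}{\tilde x_t}+8\eta^2G_t^2 .
\]
Telescoping, and using $\log8+2<5$, we obtain
\begin{equation}\label{eq:top}
\sum_\ell\sum_ta_{t,\nu_\ell}\le\frac{5m}\eta+\sum_t\big(\ip{g_t}{\tilde x_t}+8\eta G_t^2\big).
\end{equation}

\textbf{Step 4. Conclusion.}
Combine Lemmas~\ref{lem:round} and~\ref{lem:lin}(a) with \eqref{eq:mix}, \eqref{eq:assign} and \eqref{eq:top}. Since $8\eta=\alpha/(4L)$ and $2G-G^2/(4L)\le4L$ for every $G$,
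\[
\REG\le\alpha LT+\frac{560mL}\alpha+\alpha\sum_t\Big(2G_t-\frac{G_t^2}{4L}\Big)\le5\alpha LT+\frac{560mL}\alpha=565\,M\sqrt{T/m}.
\]
\hfill$\square$

\section{Learning with Bandit Feedback}\label{sec:bandit}

\begin{theorem}\label{thm:bandit}
For all $1\le m<M$ and $T\ge1$, Algorithm~2 below observes only the allocation, runs in polynomial time, and satisfies
\[
\REG\le33\,d^{3/2}\sqrt{T\log(e^2M/d)}.
\]
\end{theorem}

\begin{theorem}\label{thm:banditLB}
For all $1\le m<M$ and $T\ge m^4d^9$,
\[
\REG^{\rm bandit}(m,M,T)\ge\frac{d^{3/2}\sqrt T}{200}.
\]
\end{theorem}

Some condition on $T$ is needed in Theorem~\ref{thm:banditLB}, because the bound $dT/m$ of Lemma~\ref{lem:round} uses no feedback. The proof, in Appendix~\ref{app:banditLB}, ties down $m-1$ of the buyer's points. The last point then faces a bandit problem with about $d/2$ arms and with noise of order $d$.

\subsection{The Algorithm}

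We play only sets with exactly $m$ points. Such a set omits $d$ points, so $b_S(k)-k\le d$. Encode it by
\[
z^S_{kb}=\ind{b_S(k)=b},\qquad k\in[M],\quad k\le b\le\min\{k+d,M+1\}.
\]
Then $V_t(S)=\ip{f_t}{z^S}$, where $f_{t,kb}=v_k\ind{b\le\rho_t(k)}$. Let $\mathcal Z$ be the convex hull of the vectors $z^S$. Every $z\in\mathcal Z$ satisfies
\begin{equation}\label{eq:rows}
\sum_bz_{kb}=1\ \text{ for each }k,\qquad\sum_k\sum_{b>k}z_{kb}=d.
\end{equation}

The sets $S$ correspond to the paths $(0,0)\to(1,Q_1)\to\dots\to(m,Q_m)\to(m+1,M+1)$ in a layered graph, as in \citet{GS25}. An edge from $(\ell-1,Q)$ to $(\ell,Q')$ switches on the coordinates $(k,Q')$ with $Q<k\le\min\{Q',M\}$. So $\mathcal Z$ is a linear image of a flow polytope of polynomial size. We can optimize over it, and we can sample a set with any prescribed mean $z\in\mathcal Z$ by following a flow.

For exploration, let $\bar S$ omit a uniformly random cyclic interval of $d$ points of $[M]$, and put $\bar z=\E z^{\bar S}$. For $b>k$, omitting the interval that ends at $b-1$ gives $b_{\bar S}(k)=b$. Also $\bar z_{kk}=m/M$. So every coordinate of $\bar z$ is at least $1/M$.

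The set $\bar S$ wins fewer than $r_t$ units only if it omits $r_t$, and it always wins at least $r_t-d$. Therefore
\begin{equation}\label{eq:explore}
V_t(S^\star)-\ip{f_t}{\bar z}\le d^2/M.
\end{equation}

Set
\[
\Lambda=\log\frac{e^2M}d,\qquad\sigma=1-\frac1\Lambda\in\Big(\frac12,1\Big),\qquad\eta=d^{1/2-\sigma}\sqrt{\Lambda/T},\qquad\gamma=6\eta M^\sigma,
\]
and let $H(z)=\Lambda\sum_{k,b}z_{kb}^\sigma$.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
\textbf{Algorithm 2 (Bandit Feedback).} If $\gamma\ge1$, play $\bar S$ in every round. Otherwise, in round $t$:
\begin{enumerate}
\item \textsf{WEIGH.} Let $z_t$ maximize $\eta\sum_{\tau<t}\ip{\hat f_\tau}z+H(z)$ over $(1-\gamma)\mathcal Z+\gamma\bar z$.
\item \textsf{BID.} Draw $S$ and $S'$ independently from one distribution with mean $z_t$. Submit $S$ and observe $n=n_t(S)$.
\item \textsf{UPDATE.} Let $c$ be the largest element of $(S\cap S')\cup\{0\}$ that is at most $n$. Set
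\[
\hat f_{t,kb}=v_k\,\ind{c<k\le n}\,\frac{z^S_{kb}-z^{S'}_{kb}}{z_{t,kb}}.
\]
\end{enumerate}}}
\medskip

The second sample $S'$ is never submitted. Its purpose is to confine the noise of the estimator to $2d$ units.

\subsection{Proof of Theorem~\ref{thm:bandit}}

\begin{lemma}\label{lem:est}
Conditionally on the past, $\E\ip{\hat f_t}{z-z'}=\ip{f_t}{z-z'}$ for all $z,z'\in\mathcal Z$. Moreover,
\[
|\hat f_{t,kb}|\le\frac1{z_{t,kb}},\qquad\E\hat f_{t,kb}^2\le\frac{2\,\ind{r_t-2d<k\le r_t}}{z_{t,kb}}.
\]
\end{lemma}
\begin{proof}
We drop the index $t$. By Lemma~\ref{lem:int}, $c$ is also the largest element of $(S\cap S')\cup\{0\}$ that is at most $r$. Hence $c$ is symmetric in $S$ and $S'$, and $\E[\ind{k\le c}(z^S_{kb}-z^{S'}_{kb})]=0$.

On the event $b_S(k)=b$, we have $k\le n$ exactly when $b\le\rho(k)$. Also, $S'$ is independent of $n$. Writing $\ind{c<k\le n}=\ind{k\le n}-\ind{k\le c}$, we obtain
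\[
\E\hat f_{kb}=f_{kb}-v_k\P(k\le n).
\]
The last term does not depend on $b$, so it cancels against $z-z'$ by \eqref{eq:rows}.

Each of $c+1,\dots,r$ is omitted by $S$ or by $S'$. So $r-c\le2d$, and $\hat f_{kb}=0$ unless $r-2d<k\le r$. The remaining claims follow from $|z^S_{kb}-z^{S'}_{kb}|\le1$ and $\E(z^S_{kb}-z^{S'}_{kb})^2\le2z_{kb}$.
\end{proof}

First note that
\begin{equation}\label{eq:gamma}
\gamma Td^2/M=6\eta Td^2M^{\sigma-1}\le6\eta Td^{1+\sigma}=6d^{3/2}\sqrt{\Lambda T}.
\end{equation}
By \eqref{eq:explore}, this proves the theorem when $\gamma\ge1$. Assume now that $\gamma<1$, and let $z^\circ=(1-\gamma)z^{S^\star}+\gamma\bar z$. Replacing $z^{S^\star}$ by $z^\circ$ costs at most the quantity in \eqref{eq:gamma}.

Let $D$ be the Bregman divergence of $-H$. The standard bound for follow-the-regularized-leader \citep[Chapter 28]{LS20} is
\begin{equation}\label{eq:ftrl}
\sum_t\ip{\hat f_t}{z^\circ-z_t}\le\frac{H(z_1)-H(z^\circ)}\eta+\frac1\eta\sum_t\Big(\eta\ip{\hat f_t}{z_{t+1}-z_t}-D(z_{t+1},z_t)\Big).
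\end{equation}

\textbf{The First Term.}
There are at most $Md$ coordinates with $b>k$. By \eqref{eq:rows} and concavity, every $z\in\mathcal Z$ satisfies
\[
M\le\sum_{k,b}z_{kb}^\sigma\le M+dM^{1-\sigma}.
\]
Since $(M/d)^{1-\sigma}\le e$, the first term of \eqref{eq:ftrl} is at most $e\Lambda d^{2-\sigma}/\eta=e\,d^{3/2}\sqrt{\Lambda T}$.

\textbf{The Second Term.}
Fix a coordinate, and write $z=z_{t,kb}$ and $u=\eta\hat f_{t,kb}$. We have $z^\sigma\ge(\gamma/M)^\sigma\ge\gamma M^{-\sigma}=6\eta$. So $|u|\le\eta/z\le z^{\sigma-1}/6$.

In this coordinate, the second derivative of $-H$ at a point $s\le2z$ is $\sigma s^{\sigma-2}\ge z^{\sigma-2}/6$. Hence the concave function $s\mapsto u(s-z)-D(s,z)$ is nonincreasing for $s\ge2z$. For $s\le2z$ it is at most
\[
u(s-z)-\frac{z^{\sigma-2}(s-z)^2}{12}\le3u^2z^{2-\sigma}.
\]
By Lemma~\ref{lem:est}, the conditional expectation of the contribution of round $t$ to \eqref{eq:ftrl} is at most
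\[
6\eta\sum_{r_t-2d<k\le r_t}\sum_bz_{t,kb}^{1-\sigma}\le6\eta\cdot2d\,(d+1)^\sigma\le24\eta d^{1+\sigma}.
\]
The sum over rounds is at most $24d^{3/2}\sqrt{\Lambda T}$.

Take expectations in \eqref{eq:ftrl}, apply Lemma~\ref{lem:est}, and add \eqref{eq:gamma}. This gives $\REG\le(e+24+6)\,d^{3/2}\sqrt{\Lambda T}$.
\hfill$\square$

\section{Extensions}

\textbf{Adaptive Adversary.}
In our full-information algorithms, $x_t$ is a deterministic function of the past competing bids. The proofs bound $\sum_t(V_t(S^\star)-F_t(x_t))$ for every bid sequence. Suppose the competing bids in round $t$ depend on $S_1,\dots,S_{t-1}$. Then the conditional expectation of $V_t(S_t)$ is still $F_t(x_t)$. So Theorem~\ref{thm:full} also holds for the expected regret against an adaptive adversary.

\textbf{Richer Benchmarks.}
Let $m'\ge m$. By \citet[Theorem 5.5]{GS25}, the best strategy with at most $m'$ pairs that is RoI-feasible on the realized bids earns at most $2m'/m$ times as much as $S^\star$. The $\frac m{2m'}$-approximate regret against that benchmark is thus at most $\REG$, and it obeys all our upper bounds.

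\section{Conclusion and Open Problems}

We have determined the minimax regret of safe bidding under full information for all parameters. Under bandit feedback we have determined it for long horizons whenever $m/M$ is bounded away from $1$. The two models behave differently: additional pairs speed up learning in the first, but not, in the long run, in the second.

Two questions about bandit feedback remain. Is the factor $\sqrt{\log(eM/d)}$ necessary when $d=o(M)$? And what is the minimax regret at horizons shorter than $m^4d^9$, where the payment may be informative? We have not tried to optimize that threshold.

\appendix

\section{Omitted Proofs from Section~\ref{sec:full}}

\subsection{Proof of Proposition~\ref{prop:dense}}\label{app:dense}

Here we learn which points to omit. Let
\[
\delta=d/M\le\tfrac14,\qquad\Lambda=\log(eM/d),\qquad\alpha=\sqrt{M\Lambda/T}\le\tfrac12,\qquad\eta=\alpha/16 .
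\]
In round $t$, put $u_{t,q}=-\eta\sum_{\tau<t}g_\tau(q)$ and $\xi_{t,q}=1/(1+e^{\zeta_t-u_{t,q}})$, where $\zeta_t$ is chosen so that $\sum_q\xi_{t,q}=d$. Let $\tilde x_{t,q}=1-\xi_{t,q}$. Submit the rounding of $x_t=(1-\alpha)\tilde x_t+\alpha\bar x$, and compute $g_t$ at $x_t$. Every entry of $x_t$ is at least $3\alpha/4$, so $\eta G_t\le1$ by Lemma~\ref{lem:lin}(b).

\textbf{The Potential.}
Let
\[
\Phi(u)=\min_\zeta\Big\{d\zeta+\sum_q\log(1+e^{u_q-\zeta})\Big\}.
\]
At $u_t$ the minimizer is $\zeta_t$. Since $\log(1+e^z)\ge z_+$, we have $\Phi(u)\ge\sum_{q\notin S^\star}u_q$. Taking $\zeta=\log(M/d)$ shows that $\Phi(0)\le d\Lambda$. Keeping $\zeta_t$ fixed gives
\begin{align*}
\Phi(u_{t+1})-\Phi(u_t)&\le\sum_q\log\big(1-\xi_{t,q}+\xi_{t,q}e^{-\eta g_t(q)}\big)\\
&\le-\eta\ip{g_t}{\xi_t}+\eta^2\sum_q\xi_{t,q}\tilde x_{t,q}g_t(q)^2 .
\end{align*}
The last step applies $e^z\le1+z+z^2$ to a centered Bernoulli variable multiplied by $-\eta g_t(q)$.

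Now telescope, and use Lemma~\ref{lem:lin}(a) with $\max_{q\in S^\star}g_t(q)\le\sum_{q\in S^\star}g_t(q)$. We get
\begin{equation}\label{eq:dense}
\REG\le\frac{d\Lambda}\eta+\sum_t\Big(\eta\sum_q\xi_{t,q}\tilde x_{t,q}g_t(q)^2+\alpha\ip{g_t}{\tilde x_t-\bar x}\Big).
\end{equation}

\textbf{One Round.}
We drop the index $t$ and assume $\mathcal A\ne\emptyset$. Write $g=g'+g''$, where $g'$ collects the active units with $|I_k|=1$. Only $k=r$ can be such a unit, so $g'$ is supported on $r$ and $g'(r)\le1$.

For any other active $k$, we have $\bar x(I_k)\ge3/2$ and $x(I_k)<1$. This forces $\tilde x(I_k)<1$. It follows that
\[
\tilde x(I_k)-\bar x(I_k)\le1-\tfrac34|I_k|\le-\tfrac14|I_k|,
\]
and so
\[
\ip g{\tilde x-\bar x}\le g'(r)(\delta-\xi_r)-\tfrac14\sum_qg''(q).
\]
Moreover $\tilde x(\supp g'')<1$. By Lemma~\ref{lem:lin}(c),
\[
\sum_q\xi_q\tilde x_qg(q)^2\le2\xi_rg'(r)+2(\max g'')^2\le2\xi_rg'(r)+4\sum_qg''(q).
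\]
Since $\eta=\alpha/16$, each summand in \eqref{eq:dense} is at most $\alpha\delta$. Hence
\[
\REG\le\frac{16d\Lambda}\alpha+\frac{\alpha dT}M=17\,d\sqrt{T\Lambda/M}.
\]
\hfill$\square$

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:full}}\label{app:fullLB}

\textbf{Realizing an Instance.}
Take $v_1=1$ and $v_k=1-\delta_0$ for $k\ge2$, with $\delta_0>0$ small. Then $w$ is strictly decreasing. Any nonincreasing function $\rho:[M]\to\{0,\dots,M\}$ is realized, without ties involving the buyer, by
\[
\beta^{(k)}=\begin{cases}(w_{\rho(k)}+w_{\rho(k)+1})/2,&k\le M\text{ and }\rho(k)\ge1,\\2,&\text{otherwise,}\end{cases}
\]
where $w_{M+1}=0$. We call $\rho$ the \emph{type} of the round.

Since $0\le n(S)-V(S)\le\delta_0M$, regret measured in units differs from $\REG$ by at most $\delta_0MT$. Letting $\delta_0\to0$, we may measure regret in units, both here and in Appendix~\ref{app:banditLB}. We call $r-n(S)$ the \emph{shortfall} of $S$. We draw types at random, which suffices because the worst sequence is at least as bad as the average.

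\textbf{Blocks.}
For $N\le M$, let $h=\lfloor M/N\rfloor$ and $B_i=\{(i-1)h+1,\dots,ih\}$ for $i\in[N]$. Type $i$ has $\rho=M$ before $B_i$, $\rho=ih$ on $B_i$, and $\rho=0$ after $B_i$.

On type $i$, a set that misses $B_i$ has shortfall at least $h$. A set $S\subseteq\{h,2h,\dots,Nh\}$ that contains $Nh$ has shortfall exactly $h\ind{ih\notin S}$.

\textbf{Case $m=1$.}
Take $N=2$, and draw the two types independently and uniformly. The buyer's expected shortfall is at least $h/2$ per round. The set $\{h\}$ has shortfall $h$ on type~2 only, and $\{2h\}$ has shortfall $h$ on type~1 only.

So the expected regret is at least $\frac h2\E|Z|$, where $Z$ is a sum of $T$ independent random signs. H\"older's inequality gives $\E|Z|\ge(\E Z^2)^{3/2}(\E Z^4)^{-1/2}\ge\sqrt{T/3}$. The regret is thus at least $\lfloor M/2\rfloor\sqrt{T/12}$, as required.

\textbf{Case $m\ge2$.}
Let
\[
N=\min\{M,2m-1\},\qquad d'=N-m\ge1,\qquad s=\lfloor(N-1)/d'\rfloor\ge2,
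\]
and
\[
\epsilon=\min\Big\{1,\sqrt{N\log(1+s/128)/(2T)}\Big\}.
\]
Declare each block $i<N$ \emph{light} independently with probability $1/s$. Given these choices, the types are i.i.d. A type $i<N$ has probability $(1-\epsilon)/N$ if block $i$ is light, and $1/N$ otherwise. Type $N$ has the remaining probability, which is at least $1/N$.

Fix $d'$ disjoint groups of $s$ blocks among the first $N-1$. The comparator omits one block from each group, a light one if possible, and takes the right endpoints of the other $m$ blocks. Its expected shortfall per round is
\[
\frac{hd'}N\Big(1-\epsilon\big(1-(1-1/s)^s\big)\Big).
\]

In round $t$ the buyer misses at least $d'$ blocks. Let $D_t$ consist of the first $d'$ of them, and let $\ell_t$ be the expected number of light blocks in $D_t$. The buyer's expected shortfall is at least $\frac hN(d'-\epsilon\ell_t)$.

To bound $\ell_t$, put $\xi_i=\P(i\in D_t)$. Let $\xi_i^1$ and $\xi_i^0$ be the same probability conditioned on block $i$ being light and not light, respectively. Fix the status of all other blocks. The $\chi^2$ divergence of the light law from the non-light law is at most $2\epsilon^2/N$ for one round. For the whole history it is therefore at most
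\[
\chi:=e^{2\epsilon^2T/N}-1\le s/128 .
\]
Cauchy--Schwarz, followed by averaging over the other blocks, gives $\xi_i^1-\xi_i^0\le\sqrt{\chi\xi_i^0}$. Since $\xi_i=\frac1s\xi_i^1+(1-\frac1s)\xi_i^0$, we get $\xi_i^1\le\xi_i+\sqrt{\chi\xi_i}$.

Now use $\sum_i\xi_i=d'$ and $N-1\le2sd'$. This gives
\[
\ell_t=\frac1s\sum_{i<N}\xi_i^1\le\frac{d'+\sqrt{\chi(N-1)d'}}s\le d'\Big(\frac1s+\frac18\Big).
\]
For every $s\ge2$ we have $1-(1-1/s)^s-1/s\ge1/4$. So the expected regret is at least $hd'\epsilon T/(8N)$.

It remains to compare parameters. We always have $m\le N\le2m$.
\begin{itemize}
\item If $N=M$, then $hd'=d$ and $s\ge\max\{2,M/(4d)\}$.
\item If $N<M$, then $hd'\ge M/6\ge d/6$ and $d\ge M/2$.
\end{itemize}
In both cases $\log(1+s/128)=\Omega(\log(eM/d))$. The regret is therefore
\[
\Omega\Big(\frac{dT}m\min\Big\{1,\sqrt{\frac mT\log\frac{eM}d}\Big\}\Big).
\]
\hfill$\square$

\section{Proof of Theorem~\ref{thm:banditLB}}\label{app:banditLB}

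We use the realization of types from Appendix~\ref{app:fullLB}. Types are drawn i.i.d., and ``shortfall'' now means expected shortfall in one round. The following is a standard change-of-measure argument, adapted to allow costly but informative strategies.

\begin{lemma}\label{lem:lb}
Let $S_1,\dots,S_A\in\U$ be distinct \emph{candidates}, with $A\ge2$. Let $P_0,\dots,P_A$ be distributions over types. Suppose the following hold.
\begin{itemize}
\item[(i)] Under $P_0$, the shortfall of every non-candidate exceeds the minimum by at least $\lambda$.
\item[(ii)] Under $P_j$, $j\ge1$, the shortfall of every $S\ne S_j$ exceeds that of $S_j$ by at least $\Delta$.
\item[(iii)] The KL divergence of one round's feedback under $P_0$ from that under $P_j$ is at most $\kappa_1$ for $S_j$, zero for the other candidates, and at most $\kappa_2$ for non-candidates.
\end{itemize}
If $T(\kappa_1/A+\kappa_2\Delta/\lambda)\le1/8$, then every learner has expected regret at least $\Delta T/4$ under some $P_j$ with $j\ge0$.
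\end{lemma}
\begin{proof}
Let $N_j$ count the plays of $S_j$, and let $N_*$ count the plays of non-candidates. If $\E_0N_*\ge\Delta T/\lambda$, then (i) gives the claim.

Otherwise choose $j$ with $\E_0N_j\le T/A$. By the chain rule, the KL divergence of the whole history under $P_0$ from that under $P_j$ is at most $\kappa_1\E_0N_j+\kappa_2\E_0N_*\le1/8$. Pinsker's inequality gives $\E_jN_j\le T/2+T/4$. Now apply (ii).
\end{proof}

We bound KL divergences by $\chi^2$ divergences. Suppose mass $\epsilon\le\omega/2$ is moved between two outcomes, each of probability at least $\omega$. Then the divergence of the old law from the new one is at most
\begin{equation}\label{eq:kl}
\frac{\epsilon^2}{\omega/2}+\frac{\epsilon^2}\omega=\frac{3\epsilon^2}\omega .
\end{equation}

Two kinds of type appear in both constructions below. The type \emph{full} has $\rho\equiv M$. The type \emph{guard $i$} has $\rho(k)=M$ for $k<i$, $\rho(i)=i$, and $\rho(k)=0$ for $k>i$. On guard $i$, a set has zero shortfall if it contains $i$, and shortfall at least $1$ otherwise.

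\subsection{The Case $d\ge2$}

\textbf{Construction.}
Let
\[
p=\lceil d/2\rceil,\qquad A=\lfloor d/2\rfloor+1,\qquad\omega=\frac1{2md^2},\qquad\epsilon=\frac1{16}\sqrt{A/T}.
\]
Since $A\le d$ and $T\ge m^4d^9$, we have $\epsilon\le1/(16m^2d^4)\le\omega/2$.

Put $q_0=0$ and $q_j=m+p+j-1$ for $j\in[A]$, so that $q_A=M$. The candidates are $S_j=[m-1]\cup\{q_j\}$. For $0\le j\le A$, the type \emph{cut $j$} has $\rho=M$ on $[m]$, $\rho=q_j$ on $\{m+1,\dots,m+p\}$, and $\rho=0$ afterwards. The distribution $P_0$ is as follows.
\begin{center}
\begin{tabular}{lccccc}
\toprule
Type & guard $i$, $i<m$ & full & cut $j$, $0<j<A$ & cut $A$ & cut $0$\\
\midrule
Probability & $1/(4m)$ each & $p\omega$ & $\omega$ each & $1/4$ & the rest\\
\bottomrule
\end{tabular}
\end{center}
The probability of cut~$0$ is at least $1/2-d\omega\ge1/4$. The distribution $P_j$ is obtained by moving mass $\epsilon$ from cut $j-1$ to cut $j$.

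\textbf{Shortfalls.}
The candidate $S_j$ loses $p$ units on each of the cuts $1,\dots,j-1$. It loses $A-j$ units on the full type, and nothing otherwise. Under $P_0$, every candidate therefore has shortfall $p(A-1)\omega\le1/(8m)$.

Passing to $P_j$ with $j\ge2$ lowers the shortfall of $S_j$ by $p\epsilon$ and leaves the other candidates unchanged. Passing to $P_1$ leaves $S_1$ unchanged and raises the shortfall of every other candidate by $p\epsilon$.

A non-candidate either omits some $i<m$, or has all its points below $m+p$. In the first case it loses a unit on guard $i$, and in the second it loses a unit on cut $A$. So its shortfall is at least $1/(4m)$ under each of $P_0,\dots,P_A$. Hence (i) and (ii) hold with $\lambda=1/(8m)$ and $\Delta=p\epsilon\le\lambda$.

\textbf{Feedback.}
Suppose the buyer submits $S_j$. On the cuts $0,\dots,j-1$ it wins $m$ units, and on the cuts $j,\dots,A$ it wins $m+p$ units. In both cases the next competing bid exceeds $w_{q_j}$, so the price \eqref{eq:price} equals $w_{q_j}$. Among the cuts, the feedback thus reveals only whether the index is at least $j$.

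It follows that the feedback has the same law under $P_0$ and under $P_i$ for $i\ne j$. Each of the two classes of cuts has $P_0$-probability at least $1/4$, so \eqref{eq:kl} gives $\kappa_1=12\epsilon^2$. For non-candidates, apply \eqref{eq:kl} to the type itself to get $\kappa_2=3\epsilon^2/\omega$. Then
\[
T\Big(\frac{\kappa_1}A+\frac{\kappa_2\Delta}\lambda\Big)=\frac{12}{256}+\frac{48\,m^2d^2pA^{3/2}}{4096\sqrt T}\le\frac{12}{256}+\frac{48}{4096}<\frac18 .
\]
Since $p,A\ge d/2$, Lemma~\ref{lem:lb} gives regret at least $p\sqrt{AT}/64\ge d^{3/2}\sqrt T/200$.

\subsection{The Case $d=1$}

If $m=1$, Appendix~\ref{app:fullLB} already gives $\sqrt{T/12}$. So let $m\ge2$, and set
\[
A=m,\qquad\omega=\frac1{4m},\qquad\epsilon=\frac1{16\sqrt T}\le\frac\omega2 .
\]
The candidates are $S_j=[M]\setminus\{j\}$ for $j\in[m]$. The type \emph{soft $i$} equals guard $i$, except that $\rho(i)=M$.

Under $P_0$, guard $i$ and soft $i$ each have probability $\omega$ for every $i\in[m]$, and the full type has probability $1/2$. The distribution $P_j$ moves mass $\epsilon$ from guard $j$ to soft $j$.

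The shortfall of $S_j$ equals the probability of guard $j$. A non-candidate omits $M$ or omits two points of $[m]$. Its shortfall is thus at least $2\omega$ under $P_0$, and at least $2\omega-\epsilon$ under $P_j$. So (i) and (ii) hold with $\lambda=\omega$ and $\Delta=\epsilon$.

A candidate that contains $j$ wins $j$ units at price $w_j$ on both guard $j$ and soft $j$. Hence (iii) holds with $\kappa_1=\kappa_2=12m\epsilon^2$, by \eqref{eq:kl}. Since $T\ge m^4$,
\[
T\Big(\frac{\kappa_1}A+\frac{\kappa_2\Delta}\lambda\Big)=\frac{12}{256}+\frac{48m^2}{4096\sqrt T}<\frac18 .
\]
Lemma~\ref{lem:lb} gives regret at least $\sqrt T/64$, which completes the proof.
\hfill$\square$

\end{document}
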